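\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sK}{\mathsf{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Universality in complex Wishart ensembles:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study complex Wishart matrices with $M$ degrees of freedom and an arbitrary $N\times N$ covariance matrix. Nothing is assumed about $M/N$ or about the spectrum of the covariance matrix. To each point of the bulk we attach an explicit number $\Lambda$, and to each edge an explicit number $\eps$. We prove that the correlation kernel is within $O(1/\Lambda)$ of the sine kernel in the bulk and within $O(\eps)$ of the Airy kernel at an edge, with constants that do not depend on the ensemble. We then show that the resulting conditions are necessary: whatever centering and scaling are used, the sine process arises only if $\Lambda\to\infty$, and the Airy process arises only at an edge with $\eps\to0$. Finally, we determine all sequences of ensembles whose largest eigenvalue has Tracy--Widom fluctuations.
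\end{abstract}

\section{Introduction}

Let $X$ be an $M\times N$ matrix of independent standard complex Gaussian variables, and let $\Sigma$ be a positive definite $N\times N$ matrix. We write the eigenvalues of $\Sigma^{-1}$ as $0<p_1\le\dots\le p_N$. The object of this paper is the Wishart matrix
\[
W=\Sigma^{\frac12}X^\dagger X\Sigma^{\frac12},
\]
which is $M$ times the sample covariance matrix. The integers $M,N\ge1$ are arbitrary. The nonzero eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $W$ form a determinantal point process, whose kernel $K(x,y)$ is recalled in Section \ref{se:kernel}.

Mo \cite{Mo1} considered the case where $\Sigma$ has two fixed eigenvalues with multiplicities proportional to $N$, the ratio $N/M$ tends to a limit in $(0,1)$, and the limiting spectrum has two components. He obtained the sine kernel in the bulk, the Airy kernel at the edges, and the Tracy--Widom law for $\lambda_1$. We will find the exact range of validity of these three statements.

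Our conditions are expressed through the Marchenko--Pastur law of the finite ensemble. Put
\begin{equation}\label{eq:G}
G(z)=\frac Mz+\sum_{j=1}^N\frac1{p_j-z}.
\end{equation}
There is a unique measure $\mu$ of mass $M$ on $[0,\infty)$ whose Stieltjes transform $m(x)=\int(t-x)^{-1}d\mu(t)$ satisfies $G(-m(x))=x$ in the upper half plane $\C^+$. The function $m$ extends continuously to $(0,\infty)$, where $\mu$ has density $\rho=\frac1\pi\im m$ \cite{SC}. The \emph{spectrum} $S$ is the closure of $\{\rho>0\}$ in $(0,\infty)$. An \emph{edge} is a point of $S$ where $\rho=0$, and a \emph{gap} is a component of $(0,\infty)\setminus S$. For $x\in S$ we write
\begin{equation}\label{eq:zstar}
z_*=-\overline{m(x)}=a+ib,\qquad r=|z_*|,\qquad\text{so that } b=\pi\rho(x).
\end{equation}
Near $x$ we use the kernel $\hat K(x',y')=e^{a(x'-y')}K(x',y')$, which defines the same process as $K$.

The quantity that governs the bulk is
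\begin{equation}\label{eq:Lambda}
\Lambda(x)=\frac{\pi^2\rho(x)^2}{|m'(x)|}=b^2|G'(z_*)|.
\end{equation}
We set $\Lambda(x)=0$ if $\rho(x)=0$ or $x\le0$.

\begin{theorem}\label{thm:bulk}
There is an absolute constant $C$ with the following property. For any $M,N,\Sigma$ and any $x$ with $\Lambda=\Lambda(x)\ge C$, writing $\rho=\rho(x)$,
\begin{equation}\label{eq:bulk}
\left|\frac1\rho\hat K\left(x+\frac u\rho,x+\frac v\rho\right)-\frac{\sin\pi(u-v)}{\pi(u-v)}\right|\le\frac{C(1+|u|+|v|)}{\Lambda}
\end{equation}
for all real $|u|,|v|\le\sqrt\Lambda$. The order of the error is exact: the left hand side is at least $1/(3\Lambda)$ for some $u=v\in[-1,1]$.
\end{theorem}

\begin{remark}
For every $\Sigma$ we have (see Section \ref{se:fact})
\begin{equation}\label{eq:lower}
\Lambda(x)\ge\frac{2\pi^4\,(x\rho(x))^4}{MN(\sqrt M+\sqrt N)^2}.
\end{equation}
Thus, when $M$ and $N$ are comparable, the error in \eqref{eq:bulk} is $O(1/N)$ wherever $x\rho(x)$ is of order $N$. It tends to zero as soon as $x\rho(x)\gg N^{3/4}$.
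\end{remark}

At an edge $E$ the point $z_*=a$ is real. We define
\begin{equation}\label{eq:edgepar}
\begin{gathered}
s_j=\frac a{p_j-a},\qquad A_3=\sum_js_j^2(1+s_j),\qquad A_4=\sum_js_j^2(1+s_j)^2,\\
\gamma=A_3^{1/3}\in\R,\qquad \sigma=\frac\gamma a,\qquad \eps=\frac1{|\gamma|}+\frac{A_4}{\gamma^4},
\end{gathered}
\end{equation}
with $\eps=\infty$ if $A_3=0$. The scale $\sigma$ satisfies $\sigma^3=\frac12G''(a)$. It is positive at a right edge and negative at a left edge. Let $K_{\Ai}(u,v)=\int_0^\infty\Ai(u+t)\Ai(v+t)dt$ be the Airy kernel.

\begin{theorem}\label{thm:edge}
For each $L>0$ there is a constant $C_L$, depending only on $L$, such that at any edge $E$ of any ensemble with $\eps\le1/C_L$,
\begin{equation}\label{eq:edge}
\left||\sigma|\hat K(E+\sigma u,E+\sigma v)-K_{\Ai}(u,v)\right|\le C_L\,\eps,\qquad u,v\in[-L,L].
\end{equation}
\end{theorem}

Our main result says that the sine and Airy processes cannot arise in any other way.

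\begin{theorem}\label{thm:iff}
Let $(M_n,N_n,\Sigma_n)$ be any sequence of ensembles and let $x_n\in\R$. For real $\ell_n\neq0$ let $\Xi_n$ be the point process with points $(\lambda_i-x_n)/\ell_n$.
\begin{enumerate}
\item There are scales $\ell_n$ for which $\Xi_n$ converges in distribution to the sine process if and only if $\Lambda_n(x_n)\to\infty$.
\item For given $\ell_n$, the process $\Xi_n$ converges in distribution to the Airy process if and only if there are edges $E_n$ with $\eps_n\to0$, $\ell_n/\sigma_n\to1$ and $(x_n-E_n)/\sigma_n\to0$.
\end{enumerate}
\end{theorem}

For the largest eigenvalue we need only its own distribution to converge. The equation $\sum_js_j^2=M$ has a unique solution $a\in(0,p_1)$, and $E_+=G(a)$ is the rightmost edge. At this edge $s_1\ge\dots\ge s_N>0$. Let $TW(s)=\det(I-K_{\Ai})_{L^2(s,\infty)}$ be the Tracy--Widom distribution \cite{TW}.

\begin{theorem}\label{thm:TW}
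Let $s_j,\sigma,\eps$ refer to the edge $E_+$.
\begin{enumerate}
\item For every ensemble and all $s\ge-L$, we have $|\mathbb P(\lambda_1\le E_++\sigma s)-TW(s)|\le C_L\eps$.
\item Along a sequence of ensembles, there exist $m_n\in\R$ and $v_n>0$ such that $(\lambda_1-m_n)/v_n$ converges in distribution to $TW$ if and only if
\begin{equation}\label{eq:lind}
M\to\infty\qquad\text{and}\qquad\frac{s_1^3}{M+\sum_js_j^3}\to0.
\end{equation}
This condition is equivalent to $\eps\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
If the largest eigenvalue of $\Sigma$ has multiplicity $k$, then \eqref{eq:epsbound} below gives $\eps\le2M^{-1/3}+k^{-1/3}$ at $E_+$. So the Tracy--Widom law holds whenever $M\to\infty$ and $k\to\infty$, regardless of $N$ and of the other eigenvalues.
\end{remark}

The results of \cite{Mo1} were extended to the case of one component in \cite{Mo2}. For general $\Sigma$, Shcherbyna \cite{Sh} proved sine universality at fixed points of positive limiting density, assuming that $M/N$ tends to a limit larger than $1$ and that the spectral measure of $\Sigma$ converges to a compactly supported limit. At the edges, El Karoui \cite{ElK} and Onatski \cite{On} treated the largest eigenvalue, and Hachem, Hardy and Najim treated all soft edges \cite{HHN} as well as cusps \cite{HHN2}. These works take $M$ and $N$ comparable and impose a regularity condition, which keeps $a$ at a fixed distance from the $p_j$. At a regular edge $\eps$ is of order $N^{-1/3}$. The edges that fail this condition are described as delicate, and left aside, in the survey \cite{HHN3}. The same type of condition appears in the results for real or non-Gaussian entries \cite{BPZ,KY,LS}, including the recent work \cite{CL}. The necessary and sufficient condition of \cite{DY} concerns the distribution of the entries, not $\Sigma$. Our theorems are restricted to complex Gaussian entries.

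Other limits are known when the regularity condition fails. The first were found by Baik, Ben Arous and P\'ech\'e \cite{BBP}, and the limits in Section \ref{se:largest} belong to the families of \cite{BP,Dim}. For the deformed GUE, Claeys, Neuschel and Venker \cite{CNV} gave sufficient conditions for the sine kernel together with counterexamples. Neuschel and Venker \cite{NV} separated Airy from Pearcey behavior, under a fifth moment assumption, by a quantity analogous to $A_3/A_4^{3/4}$. To our knowledge, neither estimates uniform in $\Sigma$ nor the necessity statements above have been proved before.

Our starting point is the double contour integral of \cite{BBP}. The idea of producing the sine kernel as a residue at the crossing of the contours is that of \cite{Jo,Sh,CNV}. We factor the derivative of the phase into an explicit function and a Pick function (Section \ref{se:Stie}). The Schwarz--Pick lemma then yields descent contours with estimates that hold for all ensembles at once (Section \ref{se:descent}). Section \ref{se:univ} deduces Theorems \ref{thm:bulk} and \ref{thm:edge}. The same estimates make the rescaled kernels a normal family, which leads to Theorem \ref{thm:iff} in Section \ref{se:nec}. Section \ref{se:largest} proves Theorem \ref{thm:TW}.

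Throughout, $c$ and $C$ are positive constants, and $A\asymp B$ means $cB\le A\le CB$. The constants are absolute, except that they may depend on the sequence when a sequence of ensembles has been fixed.

\section{Contour integrals and the correlation kernel}\label{se:kernel}

Let $F_x(z)=e^{-xz}z^M\prod_j(z-p_j)^{-1}$. The following formula is from \cite{BBP} for $M\ge N$ and from \cite{On} for $M<N$; see also \cite{HHN}.

\begin{proposition}\label{pro:kernel}
The nonzero eigenvalues of $W$ form a determinantal process on $(0,\infty)$ with kernel
\begin{equation}\label{eq:K}
K(x,y)=\frac1{(2\pi i)^2}\oint_{\Gamma^*}\oint_{\Theta^*}\frac{F_x(z)}{F_y(w)}\frac{dw\,dz}{w-z}.
\end{equation}
Here $\Gamma^*$ and $\Theta^*$ are positively oriented loops separated by a vertical line, $\Gamma^*$ surrounds all the $p_j$, and $\Theta^*$ surrounds $0$.
\end{proposition}

Let $R_x$ be the sum of the principal parts of $F_x$ at its poles. Integrating in $z$ gives
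\begin{equation}\label{eq:KR}
K(x,y)=\frac1{2\pi i}\oint\frac{R_x(w)}{F_y(w)}dw.
\end{equation}
The integrand has no pole except $0$, so any loop winding once around $0$ may be used. Differentiating \eqref{eq:K} gives
\begin{equation}\label{eq:rank1}
(\p_x+\p_y)K(x,y)=\left(\frac1{2\pi i}\oint_{\Gamma^*}F_x(z)dz\right)\left(\frac1{2\pi i}\oint_{\Theta^*}\frac{dw}{F_y(w)}\right).
\end{equation}

We will use a standard consequence of Hadamard's inequality. If the kernels of a sequence of determinantal processes converge locally uniformly on $I\times I$, where $I$ is an interval, then the processes converge in distribution on $I$, together with all their factorial moments. In particular, Theorems \ref{thm:bulk} and \ref{thm:edge} imply the ``if'' parts of Theorem \ref{thm:iff}.

\section{Stieltjes transform and the phase function}\label{se:Stie}

\subsection{Factorization of the phase}\label{se:fact}

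We need the following facts from \cite{SC}. The equation $G(-m(x))=x$ persists for $x>0$. A point $x>0$ lies outside $S$ if and only if $x=G(z)$ for some real $z\notin\{0,p_1,\dots,p_N\}$ with $G'(z)<0$, and in that case $z=-m(x)$.

Fix $x\in S$ and write $F=F_x$ and $f=\log F$, so that $f'=G-x$. Put
\[
q(z)=(z-z_*)(z-\bar z_*),\qquad D_j=|z_*-p_j|^2,\qquad h(z)=2r\sum_j\frac{p_j}{D_j}\,\frac z{z-p_j}.
\]

\begin{lemma}\label{le:fact}
We have
\begin{equation}\label{eq:sums}
M=\sum_j\frac{r^2}{D_j},\qquad x=\sum_j\frac{p_j}{D_j},
\end{equation}
\begin{equation}\label{eq:fact}
f'(z)=-\frac{q(z)h(z)}{2rz^2}.
\end{equation}
Moreover, the edges are exactly the values of $G$ at its real critical points, and at an edge $z_*$ is that critical point.
\end{lemma}

\begin{proof}
If $b>0$, the first identity in \eqref{eq:sums} is $\im G(z_*)=0$. If $b=0$ it follows by continuity, and it says that $G'(a)=0$. Inserting it in $G(z_*)=x$ gives the second identity. Then \eqref{eq:fact} follows by summing over $j$ the identity
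\[
-\frac{p_j}{D_j}+\frac{r^2}{D_jz}-\frac1{z-p_j}=-\frac{p_j\,q(z)}{D_j\,z(z-p_j)}.
\]
Conversely, let $a$ be a real critical point of $G$ and $x=G(a)$. The same computation applies, with $a$ in place of $z_*$, and shows that $x>0$. The roots of $G=x$ other than $a$ are zeros of $h(z)/z$. They are real and lie between the $p_j$, and $G'>0$ at each of them by \eqref{eq:fact}. Hence $x\in S$. Since $z_*$ is a non-real or multiple root, $z_*=a$.
\end{proof}

By \eqref{eq:fact},
\begin{equation}\label{eq:Lh}
\Lambda=\frac{b^3}{r^3}|h(z_*)|,\qquad -\im h(z)=2r\im z\sum_j\frac{p_j^2}{D_j|z-p_j|^2}.
\end{equation}
Cauchy--Schwarz and \eqref{eq:sums} give $\Lambda\ge2b^4x^2/(Nr^2)$. Applied to $xz_*=M-\sum_jz_*/(z_*-p_j)$, they also give $xr\le M+\sqrt{MN}$. This proves \eqref{eq:lower}.

At an edge with $\gamma\ne0$, put $\Phi(\tau)=f(a+\tau/\sigma)-f(a)$. In the notation \eqref{eq:edgepar}, formula \eqref{eq:fact} becomes
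\begin{equation}\label{eq:Phi}
\Phi'(\tau)=\frac{\tau^2}{\gamma^3(1+\tau/\gamma)}\sum_j\frac{s_j^2(1+s_j)}{1-s_j\tau/\gamma}
=\frac{\tau^2}{(1+\tau/\gamma)^2}\left(1+\frac\tau{\gamma^4}\sum_j\frac{s_j^2(1+s_j)^2}{1-s_j\tau/\gamma}\right).
\end{equation}
Since $|s_j|\le1+A_4^{1/4}$, we have $|s_j/\gamma|\le2\eps^{1/4}$ when $\eps\le1$. In that case
\begin{equation}\label{eq:cubic}
\Phi'(\tau)=\tau^2\bigl(1+O(\eps|\tau|)\bigr),\qquad\Phi(\tau)=\tfrac13\tau^3+O(\eps|\tau|^4),\qquad|\tau|\le\tfrac14\eps^{-1/4}.
\end{equation}

\subsection{The size of the phase}

The variation of $f$ at distance $t>0$ from $z_*$ is measured by
\[
\Psi(t)=\frac{t^2(b+t)}{r^3}|h(z_*+it)|,\qquad
\hat\Psi(t)=\begin{cases}\Psi(t),&t\le r,\\ \Psi(r)\,t/r,&t\ge r.\end{cases}
\]

\begin{lemma}\label{le:Psi}
\begin{enumerate}
\item For $z,z'\in\C^+$ we have $0<-\arg h(z)<\pi-\arg z$, and $\bigl|\log|h(z)/h(z')|\bigr|$ is at most the distance from $z$ to $z'$ in the hyperbolic metric $|dz|/\im z$.
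\item If $t<t'$, then $(t'/t)^2\le\Psi(t')/\Psi(t)\le(t'/t)^4$. If $b>0$, then $\Psi(t)\ge\Lambda t^2/b^2$ and $\Psi(b)\le4\Lambda$.
\item For $t\le r$ we have $t|f'(z_*+it)|\asymp\Psi(t)$.
\item For $t\ge r$ we have $|h(it)|\ge c|h(ir)|$. Also
\begin{equation}\label{eq:Psir}
\Psi(r)\asymp|h(ir)|\asymp r^2\sum_j\frac{p_j}{D_j(r+p_j)}\le rx.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Each term $z/(z-p_j)$ has argument in $(\arg z-\pi,0)$. So $-h$ maps $\C^+$ to itself, and the Schwarz--Pick lemma gives $|h'|\le|h|/\im z$. This proves 1. It follows that $(b+t)|h(z_*+it)|$ is nondecreasing and $|h(z_*+it)|/(b+t)$ is nonincreasing, which with \eqref{eq:Lh} gives 2. Part 3 is immediate from \eqref{eq:fact}. On the positive imaginary axis all terms of $h$ lie in the fourth quadrant, so $|h(it)|\asymp r\sum_jp_jt/(D_j(t+p_j))$. The points $ir$ and $z_*+ir$ are at bounded hyperbolic distance, and 4 follows.
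\end{proof}

\section{Steepest descent analysis}\label{se:descent}

\subsection{Construction of the contours}

We use the coordinate $\zeta=\log(z/r)=\xi+i\theta$ in the strip $0\le\theta\le\pi$. Let $\zeta_*=i\theta_*$ correspond to $z_*$. By \eqref{eq:fact},
\begin{equation}\label{eq:dQ}
df=-h\,dQ,\qquad Q(\zeta)=\int_{\zeta_*}^\zeta(\cosh\zeta'-\cos\theta_*)d\zeta'.
\end{equation}
The set $\re Q=0$ consists of the segment $\xi=0$ and the graph
\begin{equation}\label{eq:graph}
\cos\theta=\cos\theta_*\,\frac\xi{\sinh\xi}.
\end{equation}
The point $\zeta_*$ cuts it into four \emph{reference arcs}. In the $z$-plane, the two halves of the graph lead to $0$ and $\infty$, and the two parts of the segment lead to $r$ and $-r$. When $b\ll r$, at distances $\ll r$ from $z_*$, they are asymptotic to
\begin{equation}\label{eq:hyper}
\text{the hyperbola }\ (\im z)^2=b^2+\tfrac13(\re z-a)^2\quad\text{and the line }\ \re z=a.
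\end{equation}

Along the reference arcs $\re f$ is monotone, but its rate of change involves only $\im h$, which can be much smaller than $|h|$. We correct this by tilting the arcs. Put $\varrho=|\zeta-\zeta_*|$ and $\varrho_1=\min(\varrho,1)$. The tilt $\nu>0$ below is a small absolute constant. The constants in $O(\nu)$ do not depend on it.

\begin{proposition}\label{pro:contours}
There are Lipschitz arcs $\Gamma_0,\Gamma_\infty,\Theta_+,\Theta_-$ that start at $z_*$ and end at $0$, at $\infty$, on $(0,\infty)$ and on $(-\infty,0)$ respectively. Apart from their end points they lie in $\C^+$, and $\Theta_\pm$ reduces to a point if $z_*=\pm r$. For $z\in\Gamma_0\cup\Gamma_\infty$ and $w\in\Theta_+\cup\Theta_-$ the following hold.
\begin{enumerate}
\item In the coordinate $\zeta$, each arc differs from its reference arc by $O(\nu)\varrho_1$ in position and by $O(\nu)$ in direction.
\item $|z-w|\ge c(|z-z_*|+|w-z_*|)$, and the parts of the arcs within distance $t$ of $z_*$ have length at most $Ct$.
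\item The arcs $\Gamma_0,\Theta_\pm$ lie in a disc of radius $Cr$ about $0$, and outside this disc $\re z\ge c|z|$ on $\Gamma_\infty$.
\item $\re(f(z)-f(z_*))\le-c\hat\Psi(|z-z_*|)$ and $\re(f(w)-f(z_*))\ge c\hat\Psi(|w-z_*|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d=\sin\theta_*=b/r$. On the graph \eqref{eq:graph},
\[
\sin^2\theta=d^2+\cos^2\theta_*\left(1-\frac{\xi^2}{\sinh^2\xi}\right).
\]
It follows that the graph has bounded slope, so that $\varrho\asymp|\xi|$ on it, and that
\begin{equation}\label{eq:sin}
\sin\theta\asymp d+\varrho_1.
\end{equation}
The relation \eqref{eq:sin} also holds on the first half of each of the two vertical reference arcs.

From $Q'=2\sinh\frac{\zeta-\zeta_*}2\sinh\frac{\zeta+\zeta_*}2$ we get, in the strip,
\[
|Q'|\asymp\varrho(d+\varrho)\quad(|\xi|\le1),\qquad|Q'|\asymp e^{|\xi|}\quad(|\xi|\ge1).
\]
No zero of $Q'$ is closer to a point of the strip than $\zeta_*$ is. Hence $|Q''/Q'|\le C/\varrho_1$ on the disc of radius $\varrho_1/2$ about that point.

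Parametrize each reference arc as $\zeta^0(t)$, where $Q=\pm it$ and $t\geq 0$. The upper sign applies on the graph and the lower sign on the segment. Integrating $|Q'|$ shows that $t\asymp\varrho_1|Q'(\zeta^0(t))|$. So $Q$ has a local inverse on a disc of radius $ct$ about $\pm it$. For real $|y|\le\nu t$ this defines a point $\zeta(t,y)$ with
\begin{equation}\label{eq:pert}
Q(\zeta(t,y))=\pm(it+y),\qquad|\zeta(t,y)-\zeta^0(t)|=O(\nu)\varrho_1,\qquad\frac{Q'(\zeta(t,y))}{Q'(\zeta^0(t))}=1+O(\nu).
\end{equation}
For the two halves of the graph, $\zeta(t,y)$ lies in the open strip when $t>0$, by \eqref{eq:sin}. For a vertical arc, $\zeta(t,y)$ can only reach the boundary line on which that arc ends. As $\im Q$ is constant on this line, it does so exactly at the final value of $t$.

Let $\vartheta=-\arg h\in(0,\pi)$. Let $\chi(\vartheta)$ equal $1$ for $\vartheta\le3\pi/4$ and $-1$ for $\vartheta\ge7\pi/8$, and be linear in between. By Peano's theorem the equation
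\[
y'(t)=\nu\chi(\vartheta),\qquad y(0)=0,
\]
with $\vartheta$ evaluated at $\zeta(t,y(t))$, has a solution, and $|y|\le\nu t$. The right hand side is bounded, so the end points cause no difficulty. We define the four arcs as the curves $\zeta(t,y(t))$.

Property 1 follows from \eqref{eq:pert}. Property 2 holds for the reference arcs, since the graph has bounded slope, and therefore for the new arcs when $\nu$ is small. The first assertion of 3 is clear. On $\Gamma_\infty$ we have $\theta\ge\pi/4$ once $\xi\ge C$. There $\vartheta\le3\pi/4$ by Lemma \ref{le:Psi}, so $y'=\nu$. Thus
\[
\sinh\xi\cos\theta-\xi\cos\theta_*=\re Q\ge\nu t-C,\qquad t\asymp e^\xi,
\]
which gives $\cos\theta\ge c$ for $\xi\ge C$. This proves 3.

By \eqref{eq:dQ},
\[
\frac{d}{dt}\re f=\mp|h|\bigl(\sin\vartheta+\nu\chi(\vartheta)\cos\vartheta\bigr),
\]
and the bracket is at least $\nu/2$. Consider a part of an arc where $\varrho\le C$ and \eqref{eq:sin} holds. There the point $re^\zeta$ is at bounded hyperbolic distance from $z_*+ir\varrho$. By Lemma \ref{le:Psi},
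\[
|h|\,dt\asymp\varrho(d+\varrho)|h(z_*+ir\varrho)|\,d\varrho=\Psi(r\varrho)\frac{d\varrho}\varrho,
\]
where $\varrho$ is measured on the reference arc. Integrating and using part 2 of that lemma gives 4 on these parts. On the second halves of $\Theta_\pm$ and on the rest of $\Gamma_0$, the distance to $z_*$ changes only by a bounded factor, so 4 follows from monotonicity. On the rest of $\Gamma_\infty$ we have $|h(z)|\asymp|h(i|z|)|\ge c\Psi(r)$ and $t\asymp|z|/r$, which gives 4 there too.
\end{proof}

\subsection{Deformation of the kernel}

Let $\Gamma$ run from $\infty$ to $0$ along $\Gamma_\infty$ and $\Gamma_0$, and return along their complex conjugates. Let $\Theta$ be the positively oriented loop formed by $\Theta_\pm$ and their conjugates.

\begin{proposition}\label{pro:deform}
If $x\in S$ and $x+u,x+v>0$, then
\begin{equation}\label{eq:deform}
\hat K(x+u,x+v)=\frac{\sin b(u-v)}{\pi(u-v)}+\frac1{(2\pi i)^2}\int_\Gamma\int_\Theta\frac{F(z)}{F(w)}e^{-u(z-a)+v(w-a)}\frac{dw\,dz}{w-z}.
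\end{equation}
In \eqref{eq:rank1} the contours may be replaced by $\Gamma$ and $\Theta$.
\end{proposition}

\begin{proof}
By property 3, $\Gamma$ can be closed at infinity to the right. It then winds once around each $p_j$, once around the points of $\Theta_+\setminus\{z_*\}$, and not at all around the points of $\Theta_-\setminus\{z_*\}$. If $\mathrm{ind}(w)$ denotes its winding number, then
\begin{equation}\label{eq:ind}
R_{x+u}(w)=\mathrm{ind}(w)F_{x+u}(w)+\frac1{2\pi i}\int_\Gamma\frac{F_{x+u}(z)}{w-z}dz.
\end{equation}
Insert this in \eqref{eq:KR}, taken over $\Theta$. The first term contributes $\frac1{2\pi i}\int_{\bar z_*}^{z_*}e^{(v-u)w}dw$, which gives the sine term. The double integral converges absolutely by properties 2 and 3.
\end{proof}

Note that $|z-\bar w|\ge|z-w|$ for $z,w\in\C^+$. So property 2 controls the denominator in \eqref{eq:deform} on all of $\Gamma\times\Theta$. Note also that $x\ge c\Psi(r)/r$ by \eqref{eq:Psir}. This ensures the conditions $x+u,x+v>0$ in the applications below.

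\section{Universality of the correlation kernel}\label{se:univ}

\subsection{The bulk}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
Put $\tau=\sqrt\Lambda(z-z_*)/b$ and $\omega=\sqrt\Lambda(w-z_*)/b$. Lemma \ref{le:Psi} gives
\begin{equation}\label{eq:gauss}
\hat\Psi(|z-z_*|)\ge\min\bigl(|\tau|^2,\sqrt\Lambda|\tau|\bigr).
\end{equation}
By that lemma and \eqref{eq:fact}, $|f'|\le C\Lambda/b$ for $|z-z_*|\le b/2$. Since $|f''(z_*)|=\Lambda/b^2$, Cauchy's estimate gives, for some real $\alpha$,
\begin{equation}\label{eq:quad}
f(z)-f(z_*)=\tfrac12e^{i\alpha}\tau^2+O\bigl(\Lambda^{-1/2}|\tau|^3\bigr),\qquad|\tau|\le\tfrac14\sqrt\Lambda.
\end{equation}

Apply \eqref{eq:deform} with $u/\rho$ and $v/\rho$, and divide by $\rho=b/\pi$. The first term is the sine kernel. For $z,w\in\C^+$ the exponential factor in the integral is
\[
e^{i\pi(v-u)}\exp\bigl(\pi(v\omega-u\tau)/\sqrt\Lambda\bigr).
\]
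Its modulus is at most $e^{\pi(|\tau|+|\omega|)}$. For $\Lambda\ge C$ this is absorbed by the decay that property 4 and \eqref{eq:gauss} provide.

If $z$ and $w$ lie in opposite half planes, then $|z-w|\ge cb$. Each single integral has size $O(b/\sqrt\Lambda)$ after normalization by $F(z_*)$, so these parts contribute $O(1/\Lambda)$.

The two remaining parts are complex conjugates, so take $z,w\in\C^+$. We may restrict to $|\tau|,|\omega|\le\Lambda^{1/6}$, with an error $O(e^{-c\Lambda^{1/3}})$. By \eqref{eq:quad}, the contribution is then
\[
\frac{\pi e^{i\pi(v-u)}}{(2\pi i)^2\sqrt\Lambda}\iint e^{\frac12e^{i\alpha}(\tau^2-\omega^2)}\frac{d\omega\,d\tau}{\omega-\tau}+O\left(\frac{1+|u|+|v|}\Lambda\right).
\]
By properties 1 and 4 and \eqref{eq:quad}, the four truncated arcs lie strictly inside the four different sectors on which $\re(e^{i\alpha}\tau^2)$ has constant sign. Extend each arc to infinity by a ray, at an exponentially small cost, and move it to the bisector of its sector. Both integrals now run over full lines through $0$. The double integral changes sign under $(\tau,\omega)\mapsto(-\tau,-\omega)$, so it vanishes. This proves \eqref{eq:bulk}.

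For the lower bound let $\Delta(u)=\rho^{-1}K(x+u/\rho,x+u/\rho)-1$. Apply the same estimates to the two single integrals in \eqref{eq:rank1}. Each is a sum of two Gaussian contributions, from $z_*$ and $\bar z_*$. We obtain
\[
\Delta'(u)=\frac{2\pi}\Lambda\cos(\pi u+\alpha_1)\cos(\pi u+\alpha_2)+O(\Lambda^{-3/2}),\qquad|u|\le1,
\]
with real $\alpha_1,\alpha_2$. Hence, for $|u|\le\frac12$,
\[
\Delta(u+\tfrac12)-2\Delta(u)+\Delta(u-\tfrac12)=-\frac2\Lambda\sin(2\pi u+\alpha_1+\alpha_2)+O(\Lambda^{-3/2}).
\]
Choosing $u$ so that the sine is $\pm1$ gives $\max_{[-1,1]}|\Delta|\ge1/(3\Lambda)$ for large $\Lambda$.
\end{proof}

\subsection{The edges}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Put $\tau=\sigma(z-a)$ and $\omega=\sigma(w-a)$. As $b=0$, formula \eqref{eq:deform} gives
\[
|\sigma|\hat K(E+\sigma u,E+\sigma v)=\frac{\pm1}{(2\pi i)^2}\iint e^{\Phi(\tau)-\Phi(\omega)-u\tau+v\omega}\frac{d\omega\,d\tau}{\omega-\tau}.
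\]
By \eqref{eq:cubic} and Lemma \ref{le:Psi}, $\hat\Psi(|z-a|)\asymp|\tau|^3$ for $|\tau|\le\frac14\eps^{-1/4}$, and $\hat\Psi(|z-a|)\ge c\min(|\tau|^2,|\gamma\tau|)$ for all $|\tau|\ge1$. Since $|\gamma|\ge1/\eps$, we may restrict to $|\tau|,|\omega|\le\frac14\eps^{-1/4}$ and replace $\Phi(\tau)$ by $\tau^3/3$ and $\Phi(\omega)$ by $\omega^3/3$. The total error is at most $C_L\eps$.

By property 1 and \eqref{eq:hyper}, the truncated contour $\Gamma$ consists of two wedges through $0$, with directions close to $\pm\pi/6$ and $\pm5\pi/6$. The directions of $\Theta$ are close to $\pm\pi/2$. By property 4, $\re\tau^3\le-c|\tau|^3$ on $\Gamma$ and $\re\omega^3\ge c|\omega|^3$ on $\Theta$. Extend all arcs to infinity by rays, again at a negligible cost.

Both arms of the left wedge lie in the sector $|\arg(-\tau)|<\pi/6$, so this wedge contributes zero. The right wedge can be moved to the rays $\arg\tau=\pm\pi/3$, and $\Theta$ to the rays $\arg\omega=\pm2\pi/3$. This is the standard integral for $K_{\Ai}(u,v)$, up to a sign that does not depend on $u,v$. The sign is $+$, because $K(E,E)\ge0$ and $K_{\Ai}(0,0)>0$.
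\end{proof}

\section{Necessity of the conditions}\label{se:nec}

\subsection{Regions with few eigenvalues}

The first lemma will allow us to move the point $x_n$ into the spectrum.

\begin{lemma}\label{le:gap}
The expected number of eigenvalues in any gap is at most an absolute constant.
\end{lemma}

\begin{proof}
Let $E$ be an edge and let $\mathcal N(E)$ be the expected number of eigenvalues larger than $E$. We first show that
\begin{equation}\label{eq:count}
\mathcal N(E)=k(a)+O(1),\qquad k(a)=\begin{cases}\#\{j:p_j<a\},&a>0,\\ M,&a<0.\end{cases}
\end{equation}

Define $\eta\le r$ by $\Psi(\eta)=1$ if $\Psi(r)\ge1$, and by $\eta=r$ otherwise. By \eqref{eq:Lh},
\[
1\ge\Psi(\eta)\ge\frac{2p_j^2\eta^4}{r^2D_j(D_j+\eta^2)}\qquad\text{for every }j,
\]
so no $p_j$ lies within $\eta/4$ of $a$. Comparing terms, we get $|h(z)-h(a+i\eta)|\le C|\im h(a+i\eta)|$ for $|z-a|\le\eta/8$. Hence $|f(z)-f(a)|\le C$ on this disc. Replace the part of $\Gamma$ inside the disc by the two arcs of its boundary that cross the real axis. On the new contours, $|z-w|\ge c(\eta+|z-a|+|w-a|)$. Therefore
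\begin{equation}\label{eq:sq}
\int_\Gamma\int_\Theta\left|\frac{F(z)}{F(w)}\right|\frac{|dw||dz|}{|w-z|^2}\le C.
\end{equation}
This follows from property 4 if $\Psi(\eta)=1$, and from the length of $\Theta$ being $O(r)$ if $\eta=r$.

Integrating \eqref{eq:K} along the diagonal gives $\mathcal N(E)=\frac1{2\pi i}\oint_{\Theta^*}R_E'/F\,dw$. At a pole of $F$, the function $R_E'/F$ has the same residue as $F'/F$. So
\[
\mathcal N(E)=\frac1{2\pi i}\int_\Theta\frac{R_E'(w)}{F(w)}dw+\#\{j:p_j\text{ inside }\Theta\},
\]
where we move $\Theta$ slightly if it meets a pole. Now differentiate \eqref{eq:ind} and use \eqref{eq:sq}. If $a>0$, then $\mathrm{ind}=0$ on $\Theta$, and \eqref{eq:count} follows. If $a<0$, then $\mathrm{ind}=1$ on $\Theta$, and the additional term $\frac1{2\pi i}\int_\Theta F'/F$ equals $M-\#\{j:p_j\text{ inside }\Theta\}$. This proves \eqref{eq:count}.

As $x$ runs through a gap, $-m(x)$ is real and continuous and avoids $0$ and the $p_j$. So $k(-m(x))$ is constant on the gap, including any edges that bound it. This settles the gaps between two edges. In the unbounded gap $-m(x)\downarrow0$ as $x\to\infty$, so $k=0$. In a gap $(0,E)$ we have $k=\min(M,N)$, the total number of nonzero eigenvalues. Indeed, if $M\le N$ then $\mu$ has no atom at $0$ and $m(x)>0$, while if $M>N$ it has an atom and $-m(x)\to+\infty$ as $x\downarrow0$.
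\end{proof}

\begin{lemma}\label{le:hard}
If $x_n\in S_n$ and $\Psi_n(r_n)\to0$, then the expected number of eigenvalues in $(0,x_n]$ tends to $0$.
\end{lemma}

\begin{proof}
Rescale $\Sigma$ so that $r=1$. Call $p_j$ small if $p_j\le1$ and large otherwise. By \eqref{eq:Psir} and $D_j\le(1+p_j)^2$, we have $\sum_{\rm small}p_j\to0$ and $\sum_{\rm large}p_j^{-2}\to0$. By \eqref{eq:sums}, the number of small $p_j$ eventually equals $M$, and $x=\sum_{\rm large}p_j^{-1}+o(1)$. Up to a constant factor,
\[
F(z)=e^{-xz}\prod_{\rm small}(1-p_j/z)^{-1}\prod_{\rm large}(1-z/p_j)^{-1}.
\]
This tends to $1$ locally uniformly on $\C\setminus\{0\}$, and its modulus is at most $1+o(1)$ on the line $\re z=-2$.

In \eqref{eq:K} we may take $\Theta^*$ to be the unit circle and $\Gamma^*$ a large circle, since the residue at $z=w$ is entire in $w$. Then
\[
\int_0^xK(t,t)dt=\frac1{(2\pi i)^2}\oint\oint\left(\frac{F_x(z)}{F_x(w)}-\frac{F_0(z)}{F_0(w)}\right)\frac{dw\,dz}{(w-z)^2}.
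\]
As $M\le N$, the second term integrates to zero, and in the first we can open the $z$-contour to the line $\re z=-2$. By dominated convergence the limit is the integral of $(w-z)^{-2}$, which is zero.
\end{proof}

\subsection{Local limits when $\Lambda$ is bounded}

We need a uniqueness statement for Laplace transforms along curves.

\begin{lemma}\label{le:moment}
Let $\Upsilon$ be a contour and $H$ a function on it with $\int_\Upsilon|H|e^{c|\tau|^\varkappa}|d\tau|<\infty$, where $\varkappa\in\{1,2\}$. Suppose that $\int_\Upsilon He^{u\tau}d\tau=0$ for $u$ near $0$. Then the Cauchy transform $\mathcal C(\omega)=\int_\Upsilon H(\tau)(\tau-\omega)^{-1}d\tau$ vanishes in every component of $\C\setminus\Upsilon$ that contains a sector of opening larger than $\pi/\varkappa$.
\end{lemma}

\begin{proof}
All moments of $H$ vanish, so $\mathcal C(\omega)=\omega^{-k}\int_\Upsilon\tau^kH(\tau)(\tau-\omega)^{-1}d\tau$ for every $k$. Optimizing in $k$ gives $|\mathcal C(\omega)|\le Ce^{-c|\omega|^\varkappa}$ at distance at least $1$ from $\Upsilon$. The Phragm\'en--Lindel\"of principle gives the result.
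\end{proof}

Consider now points $x_n\in S_n$ with $\Lambda_n(x_n)$ bounded and $\Psi_n(r_n)$ bounded away from $0$. After passing to a subsequence, we are in one of two cases.
\begin{itemize}
\item[(A)] $\Psi(r)\to\infty$. We define $\eta$ by $\Psi(\eta)=1$. By Lemma \ref{le:Psi}, $\eta/r\to0$.
\item[(B)] $\Psi(r)$ has a finite positive limit. We put $\eta=r$, and rescale $\Sigma$ so that $r=1$.
\end{itemize}
In both cases $\beta_n=b/\eta$ is bounded. In case (A) this is because $\eta<b$ implies $1\le4\Lambda\eta^2/b^2$. We may assume that $\beta_n\to\beta$, and in case (B) that $a$ converges. Put
\[
z=a+\eta\tau,\quad p_j=a+\eta\tau_j,\quad\sF_n(\tau)=\frac{F(z)}{|F(z_*)|},\quad\sh_n(\tau)=\frac{\eta^3}{2r^3}h(z).
\]
Then \eqref{eq:fact} reads
\begin{equation}\label{eq:hn}
\frac{\sF_n'}{\sF_n}=-(\tau^2+\beta_n^2)\frac{r^2}{z^2}\sh_n,\qquad\sh_n(\tau)=\text{const}+\sum_j\frac{w_j}{\tau-\tau_j},\qquad w_j=\frac{(p_j/r)^2}{\tau_j^2+\beta_n^2},
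\end{equation}
with a real constant. In case (A), $r^2/z^2\to1$ locally uniformly in $\tau$.

By the choice of $\eta$ and parts 2 and 3 of Lemma \ref{le:Psi}, both $|\sh_n|$ and $|\sF_n|$ are bounded above and below at $\tau=i(\beta_n+1)$. By part 1, along a subsequence, $\sh_n\to\sh\not\equiv0$ and $\sF_n\to\sF$ locally uniformly off the real axis, and $\sF$ has no zeros there.

Let $\Omega=\C$ in case (A), and let $\Omega$ be the plane without the point $z=0$ in case (B). On compact subsets of $\Omega$ we have $|\sh_n|\le C/|\im\tau|$, and so $\log|1/\sF_n|\le C+C\log^+(1/|\im\tau|)$. The left hand side is subharmonic and the right hand side is locally integrable. Thus $1/\sF_n$ is locally bounded, and converges on $\Omega$ to an analytic function $U$, equal to $1/\sF$ off the real axis. By Hurwitz's theorem the zeros of $U$ are the limit points of the $\tau_j$ in $\Omega$. We will use the following observation.
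\begin{equation}\label{eq:linear}
\text{If $U$ has no zeros, then $\sh$ is a real polynomial of degree at most $1$ with $\sh'\le0$.}
\end{equation}
Indeed, $-\sh$ is a Pick function whose representing measure is the vague limit of $\sum_jw_j\delta_{\tau_j}$, and this limit is then zero. In case (B) no mass remains at $z=0$, since $w_j=p_j^2/D_j$ and $\sum_{p_j\le1}p_j/D_j$ is bounded by \eqref{eq:Psir}.

By Proposition \ref{pro:contours} and the Arzel\`a--Ascoli theorem, we may also assume that the rescaled contours converge. We denote the limits again by $\Gamma$ and $\Theta$. By property 4 and Lemma \ref{le:Psi}, $|\sF|$ on $\Gamma$ and $|U|$ on $\Theta$ are at most $Ce^{-c|\tau|^\varkappa}$, where $\varkappa=2$ in case (A) and $\varkappa=1$ in case (B).

\begin{proposition}\label{pro:local}
Along a subsequence, $\eta^{-1}\hat K(x_n+u/\eta,x_n+v/\eta)$ converges uniformly in a neighborhood of $(0,0)\in\C^2$ to an analytic kernel $\sK(u,v)$, and
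\begin{equation}\label{eq:phipsi}
(\p_u+\p_v)\sK=\varphi(u)\psi(v),\qquad\varphi(u)=\frac1{2\pi i}\int_\Gamma\sF e^{-u\tau}d\tau,\qquad\psi(v)=\frac1{2\pi i}\int_\Theta Ue^{v\omega}d\omega.
\end{equation}
Neither $\varphi$ nor $\psi$ vanishes identically. In particular, $\sK(u,u)$ is not constant.
\end{proposition}

\begin{proof}
We have $\hat\Psi(\eta t)\ge ct$ for $t\ge1$. So \eqref{eq:deform} shows that the rescaled kernels are uniformly bounded for small complex $u,v$, and Montel's theorem applies. Formula \eqref{eq:phipsi} follows from \eqref{eq:rank1} by dominated convergence. Here we use that, by \eqref{eq:sin}, $\Gamma$ approaches the real axis only near $z_*$ and $0$, where the integrand is bounded.

Suppose that $\psi\equiv0$, and apply Lemma \ref{le:moment} to $U$ on $\Theta$. In case (A), $\Theta$ is a nearly vertical curve. The Cauchy transform vanishes on both sides, so its jump $U$ vanishes, which is false. In case (B), $\Theta$ is a Jordan curve around $z=0$. The Cauchy transform vanishes outside, so $U$ extends analytically to $z=0$. But for $-\frac12\le z<0$, by \eqref{eq:fact} and \eqref{eq:Psir},
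\[
zf'(z)=q(z)\sum_j\frac{p_j}{D_j(p_j-z)}\ge c.
\]
Hence $|U|\ge c|z|^{-c}$ there, a contradiction.

Suppose that $\varphi\equiv0$, and apply Lemma \ref{le:moment} to $\sF$ on $\Gamma$. In case (A), by \eqref{eq:hyper}, the components above and below $\Gamma$ contain sectors of opening $2\pi/3-O(\nu)>\pi/2$. In case (B), by property 3, the component on the far left contains a sector of opening larger than $\pi$. The Cauchy transform vanishes in these components.

Let $J$ be the real axis in case (A) and the half line $z>0$ in case (B), with the point $\tau=0$ removed if $\beta=0$. Each component of $\C\setminus\Gamma$ that meets $J$ borders one of those just described. By the jump relation, $\sF$ is a constant multiple of the Cauchy transform in it. So $\sF$ is analytic on $J$ and satisfies
\begin{equation}\label{eq:Fbound}
|\sF(\tau)|\le C/\mathrm{dist}(\tau,\Gamma),\qquad\tau\in J.
\end{equation}
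Thus $U$ has no zero on $J$. It has none at the removed point either, because $\sum_jw_j/(1+\tau_j^2)=-\im\sh_n(i)$ is bounded. Hence \eqref{eq:linear} applies.

In case (A) we get $\sF'/\sF=-(\tau^2+\beta^2)(\alpha-\alpha'\tau)$ with $\alpha'\ge0$ and $(\alpha,\alpha')\ne(0,0)$. Then $\sF$ is unbounded at $+\infty$ or at $-\infty$, contrary to \eqref{eq:Fbound}. In case (B) we get $\sF'/\sF=-q(z)(\alpha-\alpha'z)/z^2$. Here $\alpha\ge0$ as well, because $\re h\ge0$ on the imaginary axis. If $\alpha'>0$, then $\sF$ is unbounded as $z\to+\infty$. If $\alpha>0$, then $\log|\sF|\sim\alpha/z$ as $z\downarrow0$, while $\mathrm{dist}(z,\Gamma)\asymp z$. Both contradict \eqref{eq:Fbound}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iff}}

Suppose that $\Xi_n\to\Xi$, where $\Xi$ is the sine or the Airy process. It is enough to show that every subsequence has a further subsequence along which the asserted conditions hold. We pass to subsequences without comment.

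\emph{Step 1: moving the center.} The process $\Xi$ has a continuous, strictly positive intensity of infinite total mass. In particular $x_n>0$ for large $n$, since $\Xi$ has points on both sides of $0$ with positive probability. By Fatou's lemma and Lemma \ref{le:gap}, the distance from $x_n$ to $S_n$ is $O(|\ell_n|)$. If $x_n\notin S_n$, replace it by the nearest edge. This translates $\Xi$ and leaves $\Lambda_n(x_n)=0$ unchanged. So we may assume that $x_n\in S_n$. By Lemma \ref{le:hard}, $\Psi_n(r_n)$ is bounded away from $0$.

\emph{Step 2: comparing the scales.} If $\Lambda_n(x_n)\to\infty$, put $\eta=\rho_n(x_n)$ and let $\sK$ be the sine kernel. If $\Lambda_n(x_n)$ is bounded, take $\eta$ and $\sK$ from Proposition \ref{pro:local}. In both cases the kernels at scale $1/\eta$ converge near $0$ to $\sK$, and $\sK(u,u)\not\equiv0$.

If $|\ell_n|\eta\to0$, then $\Xi$ would be empty. If $|\ell_n|\eta\to\infty$, then a window of length $o(|\ell_n|)$ about $x_n$ would contain an eigenvalue with probability bounded below, and $\Xi$ would have a fixed atom at $0$. Both are false, so $\ell_n\eta$ tends to a finite nonzero limit. Near $0$, the kernel $\sK$ therefore has the same correlation functions as an affine image of $\Xi$.

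If $\Lambda_n(x_n)\to\infty$, the intensity is constant, so $\Xi$ is the sine process. If $\Lambda_n(x_n)$ is bounded, the intensity is not constant, so $\Xi$ is the Airy process. This proves part 1. From now on $\Xi$ is the Airy process, and $\sK$ has the same principal minors near $0$ as
\[
\mathsf A(u,v)=|\kappa|K_{\Ai}(\kappa u+u_1,\kappa v+u_1)
\]
for some real $\kappa\ne0$ and $u_1$.

\emph{Step 3: identifying $\psi$.} We first show that $\sK$ is conjugate to $\mathsf A$; see \cite{St} for results of this type. The minors of order at most $2$ give $\sK(u,u)=\mathsf A(u,u)$ and $\sK(u,v)\sK(v,u)=\mathsf A(u,v)^2$. The minors of order $3$ then show that the two cyclic products
\[
\sK(u,v)\sK(v,0)\sK(0,u),\qquad\sK(v,u)\sK(0,v)\sK(u,0)
\]
have sum $2P$ and product $P^2$, where $P=\mathsf A(u,v)\mathsf A(v,0)\mathsf A(0,u)$. So both equal $P$. As $\mathsf A>0$ near $(0,0)$, we get $\sK(u,v)=\mathsf A(u,v)g(u)/g(v)$ with $g(u)=\sK(u,0)/\mathsf A(u,0)$.

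Write $\mathsf a(u)=\Ai(\kappa u+u_1)$, $\tilde\varphi=\varphi/g$ and $\tilde\psi=\psi g$. By \eqref{eq:phipsi},
\[
\tilde\varphi(u)\tilde\psi(v)=-\kappa|\kappa|\,\mathsf a(u)\mathsf a(v)+\mathsf A(u,v)\left(\frac{g'}g(u)-\frac{g'}g(v)\right).
\]
The last term is antisymmetric. So the symmetric part of the left hand side has rank one, which forces $\tilde\varphi$ and $\tilde\psi$ to be proportional to each other, and then to $\mathsf a$. The antisymmetric term therefore vanishes, and $g'/g$ is a constant $g_0$. Thus $\psi(v)$ is a nonzero multiple of $e^{-g_0v}\mathsf a(v)$.

In case (B) the contour $\Theta$ is bounded, so $\psi$ has exponential type. The Airy function does not, so we are in case (A). Airy's equation and an integration by parts give
\[
\int_\Theta\Bigl[\bigl((\omega+g_0)^2-\kappa^2u_1\bigr)U+\kappa^3U'\Bigr]e^{v\omega}d\omega=0.
\]
The bracket has Gaussian decay on $\Theta$, since $\sh$ grows at most linearly there. By Lemma \ref{le:moment}, applied on both sides of $\Theta$, it vanishes. Hence $U$ has no zeros, and $U'/U=(\tau^2+\beta^2)\sh$ is a quadratic polynomial. By \eqref{eq:linear}, $\sh$ is a real constant $\alpha\ne0$.

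\emph{Step 4: locating the edge.} We now know that
\begin{equation}\label{eq:wsmall}
\min_j|\tau_j|\to\infty,\qquad\sum_j\frac{w_j}{1+\tau_j^2}=-\im\sh_n(i)\to0.
\end{equation}
By \eqref{eq:hn}, $\eta(G(a+\eta\tau)-x_n)\to-\alpha(\tau^2+\beta^2)$ locally uniformly in $\C$. By Hurwitz's theorem, $G$ has a real critical point $a'=a+o(\eta)$. By Lemma \ref{le:fact}, $E_n=G(a')$ is an edge. It satisfies $E_n-x_n=O(1/\eta)$ and $(\sigma_n\eta)^3\to-\alpha$. Since $|a'|\sim r$, at this edge $|\gamma|\asymp r/\eta\to\infty$. Moreover, by \eqref{eq:wsmall},
\[
A_4=\sum_j\frac{a'^2p_j^2}{(p_j-a')^4}\le C\left(\frac r\eta\right)^4\sum_j\frac{w_j}{1+\tau_j^2}=o(\gamma^4).
\]
Hence $\eps_n\to0$.

By Theorem \ref{thm:edge}, the points $(\lambda_i-E_n)/\sigma_n$ converge to the Airy process. We have also shown that, with the original $x_n$, the quantities $\ell_n/\sigma_n$, $\sigma_n/\ell_n$ and $(x_n-E_n)/\sigma_n$ are bounded. Any limit of the corresponding affine maps preserves the Airy intensity. This intensity is strictly decreasing and asymptotic to $\sqrt{|u|}/\pi$ at $-\infty$, so the limit is the identity. This proves part 2. \qed

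\section{The largest eigenvalue}\label{se:largest}

At the edge $E_+$ put $\delta=1/\gamma$, $t_j=s_j/\gamma$ and $w_j=t_j^2(\delta+t_j)$. Then $0<t_j\le1$, $\sum_jw_j=1$, and \eqref{eq:Phi} becomes
\begin{equation}\label{eq:Phitop}
\Phi'(\tau)=\frac{\tau^2}{1+\delta\tau}\sum_j\frac{w_j}{1-t_j\tau}.
\end{equation}
Since $\gamma^3=M+\sum_js_j^3$ and $\eps=\delta+\sum_jw_j(\delta+t_j)$, we have
\begin{equation}\label{eq:epsbound}
M\le\gamma^3\le M(1+\gamma),\qquad\delta+t_1^4\le\eps\le2\delta+t_1.
\end{equation}
So $\eps\to0$ if and only if $M\to\infty$ and $t_1\to0$, which is \eqref{eq:lind}.

\subsection{The rate of convergence}

We need bounds that are uniform as $u,v\to+\infty$, and for this we use explicit contours in the $\tau$-plane. The upper half of $\Gamma$ is now the segment $[0,\gamma e^{2\pi i/9}]$, followed by a ray in the direction $e^{i\pi/3}$. The upper half of $\Theta$ is the segment $[0,\gamma e^{2\pi i/3}]$, followed by the arc of $|1+\delta\tau|=1$ that ends at $-2\gamma$.

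Let $\vartheta_1,\vartheta_2,\vartheta_3$ be the arguments of $\tau$, $d\tau$ and $1+\delta\tau$. The terms of the sum in \eqref{eq:Phitop} have arguments in $[0,\pi-\vartheta_1]$. So the sum has modulus at least $c/(1+|\tau|)$, and
\[
2\vartheta_1+\vartheta_2-\vartheta_3\le\arg d\Phi\le\pi+\vartheta_1+\vartheta_2-\vartheta_3.
\]
On the segment of $\Gamma$ we have $0\le\vartheta_3\le20^\circ$. On its ray we have $40^\circ\le\vartheta_1\le60^\circ$ and $0\le\vartheta_1-\vartheta_3\le28^\circ$, because $\sin(\vartheta_1-\vartheta_3)=\sin\vartheta_1/|1+\delta\tau|\le\sin60^\circ/(2\cos20^\circ)$. Thus $\arg d\Phi\in[100^\circ,268^\circ]$ on the upper half of $\Gamma$. On the segment of $\Theta$ we have $0\le\vartheta_3\le60^\circ$, so $\arg d\Phi\in[300^\circ,420^\circ]$. On the arc $\vartheta_2-\vartheta_3=90^\circ$, so $\arg d\Phi\in[330^\circ,450^\circ]$. Integrating, we get
\begin{equation}\label{eq:topdecay}
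\mp\re\Phi(\tau)\ge c\min(|\tau|^2,\gamma|\tau|)-C,
\end{equation}
with the upper sign on $\Gamma$ and the lower sign on $\Theta$.

Assume $\gamma\ge2$. Replace the part of $\Gamma$ with $\re\tau<\frac12$, and the part of $\Theta$ with $\re\tau>-\frac12$, by vertical segments. No singularity is crossed, and \eqref{eq:topdecay} remains true. Orient both contours upwards along these segments, and set
\begin{equation}\label{eq:topphi}
\varphi(u)=\frac1{2\pi i}\int_\Gamma e^{\Phi(\tau)-u\tau}d\tau,\qquad\psi(v)=\frac1{2\pi i}\int_\Theta e^{-\Phi(\omega)+v\omega}d\omega.
\end{equation}
Since $E_+\ge\gamma\sigma$, formula \eqref{eq:K} gives, for $u,v>-\gamma$,
\begin{equation}\label{eq:topK}
\sigma\hat K(E_++\sigma u,E_++\sigma v)=\int_0^\infty\varphi(u+t)\psi(v+t)dt.
\end{equation}
By \eqref{eq:topdecay}, if $\gamma\ge C_L$ then
\begin{equation}\label{eq:toptail}
|\varphi(u)|+|\psi(u)|\le C_Le^{-u/2},\qquad u\ge-L.
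\end{equation}
If $\eps\le1/C_L$, then \eqref{eq:cubic} and \eqref{eq:topdecay} give in the same way
\[
|\varphi(u)-\Ai(u)|+|\psi(u)-\Ai(u)|\le C_L\eps e^{-u/2},\qquad u\ge-L.
\]
So the kernel \eqref{eq:topK} differs from $K_{\Ai}$ by at most $C_L\eps e^{-(u+v)/2}$. Hadamard's inequality, applied to the Fredholm series, gives part 1 of Theorem \ref{thm:TW}; for $\eps>1/C_L$ there is nothing to prove. The ``if'' statement of part 2 follows.

\subsection{The domain of attraction}

Suppose that $(\lambda_1-m_n)/v_n$ converges to $TW$ but \eqref{eq:lind} fails. We will contradict the tail behavior
\begin{equation}\label{eq:TWtail}
1-TW(s)\sim\frac1{16\pi}s^{-3/2}e^{-\frac43s^{3/2}},\qquad s\to+\infty,
\end{equation}
which follows from the Painlev\'e formula of \cite{TW}. Along a subsequence, either $M$ is constant, or $M\to\infty$ and $t_1$ has a positive limit.

\emph{The case of constant $M$.} Let $X_j\in\C^M$ be the columns of $X$, and take $\Sigma$ diagonal. Up to an increasing affine map, $\lambda_1$ is the largest eigenvalue of $\sum_jb_j(X_jX_j^\dagger-I)$, where $b_j=a/p_j=s_j/(1+s_j)$. We have $\frac14\le\sum_jb_j^2\le M$. Pass to a subsequence on which this sum converges and each $b_j$ tends to a limit $b_j^\infty$, putting $b_j=0$ for $j>N$. By the central limit theorem, the matrix converges in law to
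\[
Z=\sum_jb_j^\infty(X_jX_j^\dagger-I)+Z_0,
\]
where $Z_0$ is a multiple of an independent GUE matrix. If $b_1^\infty>0$, then $\lambda_1(Z)\ge Z_{11}$ has an upper tail at least $ce^{-Cs}$. Otherwise $Z=Z_0\ne0$ and the tail is Gaussian. By the convergence of types theorem, the law of $\lambda_1(Z)$ is an increasing affine image of $TW$. Both alternatives contradict \eqref{eq:TWtail}.

\emph{The case $M\to\infty$.} Pass to a subsequence on which each $t_j$ converges, and use the same symbols for the limits. Then $t_1>0$ and $\alpha=1-\sum_jt_j^3\ge0$. By \eqref{eq:Phitop}, the phase converges to
\[
\Phi(\tau)=\frac{\alpha\tau^3}3-\sum_j\left(\log(1-t_j\tau)+t_j\tau+\frac{t_j^2\tau^2}2\right).
\]
The functions \eqref{eq:topphi} converge accordingly, and their limit contours are asymptotic to the rays with arguments $\pm2\pi/9$ and $\pm2\pi/3$. From now on $\varphi$ and $\psi$ denote the limits. By \eqref{eq:topK} and \eqref{eq:toptail}, $\mathbb P(\lambda_1\le E_++\sigma s)$ converges for each $s$ to the Fredholm determinant $D(s)$ of the limit kernel on $(s,\infty)$.

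Let $p=1/t_1$, and let $k\ge1$ be the multiplicity of $t_1$ among the $t_j$. Moving $\Gamma$ past the pole $p$ gives
\begin{equation}\label{eq:phiasym}
\varphi(u)\sim Cu^{k-1}e^{-pu},\qquad u\to+\infty,
\end{equation}
with $C>0$. It also shows that $\varphi'/\varphi$ and $\varphi''/\varphi$ are bounded for large $u$.

To study $\psi$, put $H(\theta)=-\Phi(-\theta)$ for $\theta\ge0$. Then $H(0)=H'(0)=0$ and
\begin{equation}\label{eq:H}
V(\theta):=H''(\theta)=2\alpha\theta+\sum_jt_j^2\left(1-\frac1{(1+t_j\theta)^2}\right),\qquad H''''(\theta)=-\sum_j\frac{6t_j^4}{(1+t_j\theta)^4}<0.
\end{equation}
For $\theta>0$ the function $V$ is positive and increasing. The inequality $\log(1+x)\le x$ gives
\begin{equation}\label{eq:vert}
-\re\Phi(-\theta+iy)\le H(\theta)-\tfrac12V(\theta)y^2.
\end{equation}
Since $H(\theta)\le\frac12V(\theta)\theta^2$, the right hand side is at most $-\frac13V(\theta)y^2$ when $\theta\le|y|/\sqrt3$. So $\Theta$ can be moved to any line $\re\omega=-\theta<0$. It follows that $\psi(v)=O(e^{-\theta v})$ on $\R$ for every $\theta>0$, and by Fourier inversion
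\begin{equation}\label{eq:laplace}
\int_\R\psi(v)e^{\theta v}dv=e^{H(\theta)}.
\end{equation}
On the line $\re\omega=-\theta$ we have $|\Phi'''|\le2\alpha+2\sum_jt_j^3(1+t_j\theta)^{-3}$. This is $o(V(\theta)^{3/2})$ as $\theta\to\infty$, both for $\alpha>0$ and for $\alpha=0$. By \eqref{eq:vert} and dominated convergence,
\[
\psi(H'(\theta))\sim\frac{e^{H(\theta)-\theta H'(\theta)}}{\sqrt{2\pi V(\theta)}}.
\]
Hence $\varphi$ and $\psi$ are both positive on some half line $[s_*,\infty)$.

Let $T(s)=\int_s^\infty(v-s)\varphi(v)\psi(v)dv$, the limit of the expected number of eigenvalues above $E_++\sigma s$. The limit kernel is positive on $[s_*,\infty)^2$. So the Bonferroni inequalities give $T-\frac12T^2\le1-D\le T$ on $[s_*,\infty)$, and $1-D\sim T>0$ at $+\infty$. In particular $D$ takes two different values in $(0,1)$. By convergence of types, $D(s)=TW(\kappa s+s_0)$ for some $\kappa>0$ and $s_0\in\R$. By \eqref{eq:TWtail},
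\begin{equation}\label{eq:Tasym}
T(s)\sim Cs^{-3/2}e^{-\frac43(\kappa s+s_0)^{3/2}}.
\end{equation}

Insert $\psi=T''/\varphi$ on $[s_*,\infty)$ in \eqref{eq:laplace}, and integrate by parts twice. As $\theta\to\infty$,
\[
e^{H(\theta)}=\theta^2(1+o(1))\int_{s_*}^\infty\frac{T(v)}{\varphi(v)}e^{\theta v}dv+O(\theta e^{\theta s_*}).
\]
We evaluate the integral by Laplace's method, using \eqref{eq:phiasym} and \eqref{eq:Tasym}. The exponent $(\theta+p)v-\frac43(\kappa v+s_0)^{3/2}$ attains its maximum at a point $v\sim C\theta^2$, and the peak has width proportional to $\theta^{1/2}$. The maximum value is a cubic polynomial in $\theta$ with positive leading coefficient. The prefactor is $v^{-1/2-k}$. Therefore
\[
H(\theta)=P_3(\theta)+\left(\tfrac32-2k\right)\log\theta+o(1)
\]
for some cubic polynomial $P_3$. Taking a fourth difference removes $P_3$ and gives
\[
H(\theta)-4H(2\theta)+6H(3\theta)-4H(4\theta)+H(5\theta)\longrightarrow\left(\tfrac32-2k\right)\log\frac{3645}{4096}.
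\]
The limit is positive because $k\ge1$. But the left hand side is negative, since $H''''<0$ by \eqref{eq:H}. This contradiction completes the proof of Theorem \ref{thm:TW}. \qed

\end{document}
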